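\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Hom}{Hom}

\subjclass[2020]{14G17, 14J32, 13A35}
\keywords{quasi-$F$-splittings, uniruledness, Witt vectors, canonical singularities}

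\title[$K$-trivial quasi-$F^\infty$-split varieties are not uniruled]{An elementary proof that $K$-trivial quasi-$F^\infty$-split varieties are not uniruled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baudin proved that a regular proper quasi-$F^\infty$-split variety with numerically trivial canonical class is not geometrically uniruled and is geometrically canonical. We give a short proof, valid over every $F$-finite field, based on two facts:
\begin{enumerate}
\item the trace of a finite separable field extension is surjective on Witt vectors;
\item the Frobenius of a regular local ring is flat.
\end{enumerate}
We use neither the de Rham--Witt complex nor structure theorems for inseparable base change.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A trivial canonical bundle does not prevent a smooth variety of characteristic $p>0$ from being covered by rational curves: the Fermat quartic surface is unirational when $p\equiv 3 \pmod 4$ \cite{Shi74}. Over an imperfect field, a regular $K$-trivial variety can also lose normality after base change, as the generic fiber of a quasi-elliptic fibration does. Conditions on Frobenius exclude these examples. Patakfalvi and Zdanowicz showed, using $p$-adic cohomology and the maximal rationally chain connected fibration, that smooth projective $F$-split $K$-trivial varieties over a perfect field are not geometrically uniruled \cite{PZ20}. Baudin then found a much shorter argument, which applies to the larger class of quasi-$F^\infty$-split varieties introduced in \cite{TWY24} after \cite{Yob19}. The purpose of this note is to give a simpler proof of his result \cite[Theorem A]{Bau26}.

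We work over a field $K$ of characteristic $p>0$ with $[K:K^p]<\infty$. This includes the fields finitely generated over a perfect field, which are those allowed in \cite{Bau26}.

\begin{thmletter}\label{thmA}
Suppose that $X$ is a regular, proper, quasi-$F^\infty$-split variety with $H^0(X,\cO_X)=K$ and $K_X\equiv 0$. Then $X_{\Kb}$ is integral and normal, has canonical singularities, and is not uniruled.
\end{thmletter}

Baudin's strategy, which we keep, is to produce a canonical section on every generically finite cover. He does this by pulling back Witt differential forms. That requires spreading out over a perfect field, Ekedahl's identification of the Witt dualizing sheaf with the top de Rham--Witt sheaf \cite{Eke84}, and the compatibilities with Cartier operators from \cite{Bau25}. His proof also passes to a cyclic cover trivializing $K_X$, and it obtains geometric normality from \cite{Tan21} and \cite{JW21}.

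We need none of these inputs. Instead of pulling back forms, we push forward Witt vectors by summing their conjugates. This gives the following statement, whose point is that $e$ does not depend on $n$.

\begin{thmletter}\label{thmB}
Let $f\colon Y\to X$ be a surjective morphism of proper varieties of the same dimension $d$, with $X$ regular. Choose $e\geq 1$ such that all elements of $K(Y)^{p^e}$ are separable over $K(X)$. Let $D$ be a divisor on $X$ with $H^d(Y,\cO_Y(p^if^*D))=0$ for all $i\geq 0$. Then for every $n\geq 1$, the map
\[ F^e\colon H^d(X,W_n\cO_X(D))\longrightarrow H^d(X,W_n\cO_X(p^eD)) \]
is zero.
\end{thmletter}

Theorem \ref{thmA} follows by taking $D=K_X$, and a single argument then yields integrality, normality and canonicity of $X_{\Kb}$. Besides the basic properties of Witt vectors, we use only standard facts on sheaf cohomology, coherent duality, and the flatness of Frobenius on regular rings \cite{Kun69}. Since nothing is spread out, the finite generation hypothesis on $K$ disappears, as hoped for in \cite[Remark 3.7]{Bau26}.

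\subsection{Acknowledgments}

Several ideas are borrowed. In addition to the strategy above, we take from \cite{Bau26} the use of $F^e$ to absorb the inseparable part of a cover. Traces on Witt vectors are well known: see for instance \cite[Lemma 2.4 and Corollary 2.6]{Bha12}, where the construction is attributed to Suslin and Voevodsky and is applied after inverting $p$. Our local argument is Smith's proof that $F$-rational rings are pseudo-rational \cite{Smi97}, run for Witt vectors and composed with a trace. Related Witt vector arguments appear in \cite{KTTWYY24} and \cite[Theorem 5.2.4]{Bau25}. The reduction to closed points is the usual coniveau argument. Finally, detecting non-normality through the dualizing sheaf is classical, and is applied to inseparable base change in \cite{Tan15}.

\section{Notation and definitions}

Varieties are integral, separated and of finite type over a field, which is $K$ unless stated otherwise. We write $\Kb$ for an algebraic closure of $K$, and $K(X)$ for the function field of $X$. A variety of dimension $d$ over $\Kb$ is \emph{uniruled} if it receives a dominant rational map from $B\times\bP^1$ for some variety $B$ of dimension $d-1$. A normal variety $X$ with $K_X$ Cartier is \emph{canonical} if $K_Z-g^*K_X\geq 0$ for every proper birational morphism $g\colon Z\to X$ with $Z$ normal. For a sheaf or a bounded complex $\cM$ on $X$ and a point $x\in X$, not necessarily closed, we put
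\[ H^j_x(\cM)=\varinjlim_{U\ni x}H^j_{\overline{\{x\}}\cap U}(U,\cM). \]

On Witt vectors of length $n$, we denote by $F$ the ring endomorphism raising each coordinate to the $p$-th power, by $V$ the Verschiebung, by $\rho$ the projection to the first coordinate, and by $[c]$ the Teichm\"uller lift of $c$. Recall that $FV=VF$ and $[c]V(a)=V([c^p]a)$. If $D$ is a Cartier divisor on a variety $X$, then $W_n\cO_X(D)\subseteq W_n(K(X))$ is the invertible $W_n\cO_X$-module which equals $[t]^{-1}W_n\cO_X$ wherever $t$ is an equation of $D$. There are exact sequences of abelian sheaves
\begin{equation}\label{eq:V}
0\longrightarrow W_{n-1}\cO_X(pD)\xrightarrow{\ V\ }W_n\cO_X(D)\xrightarrow{\ \rho\ }\cO_X(D)\longrightarrow 0.
\end{equation}

Suppose that $X$ is proper of dimension $d$. Since $[K:K^p]<\infty$, the scheme $W_nX=(X,W_n\cO_X)$ is proper over the Artinian local ring $W_n(K)$, and its Frobenius is finite \cite[Appendix]{LZ04}. Let $W_n\omega_X$ be its dualizing sheaf. If $I$ is the injective hull of $K$ over $W_n(K)$, then
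\begin{equation}\label{eq:duality}
\Hom_{W_n\cO_X}(\cM,W_n\omega_X)\cong\Hom_{W_n(K)}(H^d(X,\cM),I),
\end{equation}
naturally in the coherent sheaf $\cM$. We write $\iota\colon\omega_X\hookrightarrow W_n\omega_X$ for the inclusion dual to $\rho$.

\begin{defn}[\cite{TWY24}]
A normal proper variety $X$ with $K_X$ Cartier is \emph{$n$-quasi-$F^e$-split} if there is a $W_n\cO_X$-linear map
\[ \varphi\colon F^e_*W_n\cO_X(p^eK_X)\longrightarrow W_n\omega_X \]
such that $\varphi\circ F^e=\iota\circ\rho$ on $W_n\cO_X(K_X)$. It is \emph{quasi-$F^\infty$-split} if for each $e\geq 1$ this holds for some $n\geq 1$.
\end{defn}

This is \cite[Definition 1.1]{TWY24}, or \cite[Definition 2.1]{Bau26}, after applying the universal property of the pushout used there and twisting by $W_n\cO_X(K_X)$. We need only one consequence.

\begin{lem}\label{lem:nonzero}
If $X$ is $n$-quasi-$F^e$-split of dimension $d$, then the map
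\[ F^e\colon H^d(X,W_n\cO_X(K_X))\longrightarrow H^d(X,W_n\cO_X(p^eK_X)) \]
is non-zero.
\end{lem}

\begin{proof}
By \eqref{eq:duality}, the dual map sends $\varphi$ to $\iota\circ\rho\neq 0$.
\end{proof}

\section{Non-uniruledness and geometric singularities}

We begin by constructing the trace.

\begin{lem}\label{lem:trace}
Let $f\colon Y\to X$ and $e$ be as in Theorem \ref{thmB}, and let $n\geq 1$. There is an additive map $T\colon W_n(K(Y))\to W_n(K(X))$ such that:
\begin{enumerate}
\item $TF=FT$, and $T(ba)=F^e(b)T(a)$ for $a\in W_n(K(Y))$ and $b\in W_n(K(X))$;
\item $T(\theta)=1$ for some $\theta\in W_n(K(Y))$;
\item $T$ maps $f_*W_n\cO_Y(f^*D)$ into $W_n\cO_X(p^eD)$ for every divisor $D$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the separable closure of $K(X)$ in $K(Y)$, and let $\sigma$ run through the $K(X)$-embeddings of $L$ into a Galois closure. For $a\in W_n(K(Y))$ we have $F^e(a)\in W_n(L)$, and we set
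\[ T(a)=\sum_\sigma\sigma(F^e(a)). \]
The Galois group acts coordinatewise and fixes this sum, so $T(a)\in W_n(K(X))$. Property (a) is clear.

For (b), choose $\alpha\in L$ with non-zero trace. This trace is the first coordinate of $u=\sum_\sigma[\sigma(\alpha)]$, so $u$ is a unit of $W_n(K(X))$. As $T([\alpha])=F^e(u)$, we can take $\theta=u^{-1}[\alpha]$.

Statement (c) is local, so by (a) we may take $D=0$. Sections of $f_*\cO_Y$ are integral over $\cO_X$, and Witt addition is given by polynomials with integer coefficients. Hence, for a section $a$ of $f_*W_n\cO_Y$, the coordinates of $T(a)$ are integral over $\cO_X$. They lie in $\cO_X$ because $X$ is normal.
\end{proof}

Regularity enters through the next lemma. For $n=1$, it is the familiar fact that regular rings are $F$-rational.

\begin{lem}\label{lem:local}
Let $x$ be a closed point of a regular variety $X$ of dimension $d$. Let $N\subseteq H^d_x(W_n\cO_X)$ be a subgroup such that $F(N)\subseteq N$ and $[c]N=0$ for some non-zero $c\in\cO_{X,x}$. Then $N=0$.
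\end{lem}

\begin{proof}
Suppose first that $n=1$. Let $t_1,\dots,t_d$ generate the maximal ideal $\fm$ of $A=\cO_{X,x}$, so that $H^d_x(\cO_X)$ is the increasing union of the modules $A/(t_1^m,\dots,t_d^m)$. Assume that $0\neq\zeta\in N$, and represent $\zeta$ by $a\in A$ modulo $J=(t_1^m,\dots,t_d^m)$. Then $(J:a)\subseteq\fm$. For $q=p^j$, the class $F^j(\zeta)$ is represented by $a^q$ modulo $J^{[q]}$, the ideal generated by the $q$-th powers of elements of $J$. Since $c$ kills this class and Frobenius is flat,
\[ c\in(J^{[q]}:a^q)=(J:a)^{[q]}\subseteq\fm^q. \]
This holds for all $q$, contradicting $c\neq 0$.

Now let $n>1$. As $H^{d-1}_x(\cO_X)=0$, the sequence \eqref{eq:V} gives an exact sequence
\[ 0\longrightarrow H^d_x(W_{n-1}\cO_X)\xrightarrow{\ V\ }H^d_x(W_n\cO_X)\xrightarrow{\ \rho\ }H^d_x(\cO_X). \]
The first case shows that $\rho(N)=0$. The subgroup $V^{-1}(N)$ is stable under $F$ and killed by $[c^p]$, so it vanishes by induction. Thus $N=0$.
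\end{proof}

We can now prove Theorem \ref{thmB}. We will show that every class in the image of $F^e$ is a trace, and that every trace is a sum of local classes to which Lemma \ref{lem:local} applies.

\begin{prop}[Theorem \ref{thmB}]\label{prop:main}
Under the hypotheses of Theorem \ref{thmB}, the map $F^e$ vanishes on $H^d(X,W_n\cO_X(D))$ for every $n\geq 1$.
\end{prop}

\begin{proof}
Put $\cW=W_n\cO_Y(f^*D)$ and $\cC=\tau_{\geq 1}Rf_*\cW$. The cohomology sheaves of $\cC$ are the coherent $W_n\cO_X$-modules $R^if_*\cW$ with $i\geq 1$. The exact triangle $f_*\cW\to Rf_*\cW\to\cC\xrightarrow{+1}$ and Lemma \ref{lem:trace}(c) give maps
\[ H^{d-1}(X,\cC)\xrightarrow{\ \partial\ }H^d(X,f_*\cW)\xrightarrow{\ T\ }H^d(X,W_n\cO_X(p^eD)). \]
Our hypothesis and \eqref{eq:V} imply that $H^d(Y,\cW)=0$, so $\partial$ is surjective. The result therefore follows from the three steps below.

\medskip
\noindent\emph{Step 1. On $H^d$, the image of $F^e$ is contained in the image of $T$.}

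Let $\cQ$ be the cokernel of $T\colon f_*\cW\to W_n\cO_X(p^eD)$. Over a dense open subset $U\subseteq X$, the element $\theta$ of Lemma \ref{lem:trace} is a section of $f_*W_n\cO_Y$. Since $F^e(b)=T(b\theta)$, the map $W_n\cO_X(D)\to\cQ$ induced by $F^e$ vanishes on $U$. Its image is then supported in dimension less than $d$, so it induces zero on $H^d$. This proves the claim, because $H^d(X,-)$ is right exact.

\medskip
\noindent\emph{Step 2. The group $H^{d-1}(X,\cC)$ is generated by the images of the groups $H^{d-1}_x(\cC)$, where $x$ runs through the closed points.}

For $i\geq 1$, the sheaf $R^if_*\cW$ is supported on the closed set $S_i$ over which the fibers of $f$ have dimension at least $i$. As $f^{-1}(S_i)\neq Y$, we have $\dim S_i\leq d-1-i$. At a non-closed point $x$, the stalk $(R^if_*\cW)_x$ is thus zero or of dimension less than $d-1-i$. Grothendieck vanishing and the spectral sequence
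\begin{equation}\label{eq:ss}
H^j_x(R^if_*\cW)\ \Longrightarrow\ H^{i+j}_x(\cC)\qquad(i\geq 1)
\end{equation}
show that $H^{d-1}_x(\cC)=0$ for such $x$.

Given $\eta\in H^{d-1}(X,\cC)$, choose a minimal closed subset $S\subseteq X$ such that $\eta$ lifts to $H^{d-1}_S(X,\cC)$. If some generic point $x$ of $S$ were not closed, the lift would vanish on an open neighborhood $U$ of $x$. The exact sequence
\[ H^{d-1}_{S\setminus U}(X,\cC)\longrightarrow H^{d-1}_S(X,\cC)\longrightarrow H^{d-1}_{S\cap U}(U,\cC) \]
would then contradict minimality. Hence $S$ is a finite set of closed points, and $H^{d-1}_S(X,\cC)=\bigoplus_{x\in S}H^{d-1}_x(\cC)$.

\medskip
\noindent\emph{Step 3. For a closed point $x$, the map $T\partial\colon H^{d-1}_x(\cC)\to H^d_x(W_n\cO_X(p^eD))$ is zero.}

Let $N$ be its image. The claim is local at $x$, so by Lemma \ref{lem:trace}(a) we may take $D=0$. Then $F$ is an endomorphism of the abelian sheaf $\cW$, and so it acts on the exact triangle above. It also commutes with $T$, whence $F(N)\subseteq N$.

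Choose a non-zero $c\in\cO_{X,x}$ vanishing on $S_1$ near $x$. By coherence, a power of $[c]$ kills $(R^if_*\cW)_x$ for all $i\geq 1$. By \eqref{eq:ss}, some power $[c^m]$ kills $H^{d-1}_x(\cC)$, and then $[c^{mp^e}]$ kills $N$ by Lemma \ref{lem:trace}(a). Lemma \ref{lem:local} gives $N=0$.
\end{proof}

\begin{cor}[Theorem \ref{thmA}]\label{cor:main}
Suppose that $X$ is a regular, proper, quasi-$F^\infty$-split variety with $H^0(X,\cO_X)=K$ and $K_X\equiv 0$. Then $\Xb=X_{\Kb}$ is integral, normal, canonical and not uniruled.
\end{cor}

\begin{proof}
The scheme $\Xb$ has pure dimension $d=\dim X$. Its dualizing sheaf $\omega$ is the pullback of $\omega_X$, and so is a numerically trivial line bundle. Let $Z$ be a normal proper variety of dimension $d$ over $\Kb$, and let $g\colon Z\to\Xb$ be a $\Kb$-morphism with $d$-dimensional image. We claim that
\begin{equation}\label{eq:section}
H^0(Z,\omega_Z\otimes g^*\omega^{-q})\neq 0\quad\text{for some } q=p^i,\ i\geq 0.
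\end{equation}
Indeed, $Z$ and $g$ descend to a proper variety $Y$ over a finite extension $K'$ of $K$ and a morphism $Y\to X_{K'}$. Viewing $Y$ over $K$, we obtain a surjection $f\colon Y\to X$. Choose $e$ as in Theorem \ref{thmB}, and then $n$ such that $X$ is $n$-quasi-$F^e$-split. Lemma \ref{lem:nonzero} and Proposition \ref{prop:main}, with $D=K_X$, show that $H^d(Y,f^*\omega_X^q)\neq 0$ for some $q=p^i$. Base change from $K'$ to $\Kb$ and duality on $Z$ give \eqref{eq:section}.

\medskip
\noindent\emph{Singularities.}
Take any $g$ as above which is birational onto an irreducible component of $\Xb$ with its reduced structure. The normalization of a component is one such morphism. Over a neighborhood of the generic point of that component, $g$ is a closed immersion, so the duality trace $\gamma\colon g_*\omega_Z\to\omega$ is injective there. Since $\omega_Z$ is torsion-free, $\gamma$ is injective everywhere. By \eqref{eq:section}, the image of $\gamma\otimes\omega^{-q}$ therefore contains a non-zero element
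\[ s\in H^0(\Xb,\omega^{1-q})=H^0(X,\omega_X^{1-q})\otimes_K\Kb. \]
In particular, the numerically trivial line bundle $\omega_X^{1-q}$ on the proper variety $X$ has a non-zero section, and hence is trivial. As $H^0(X,\cO_X)=K$, the section $s$ is a non-zero constant in this trivialization. It follows that $\gamma$ is an isomorphism.

The action of $g_*\cO_Z$ on $g_*\omega_Z\cong\omega$ now gives ring homomorphisms
\[ \cO_{\Xb}\longrightarrow g_*\cO_Z\longrightarrow\mathcal{E}nd(\omega)=\cO_{\Xb} \]
whose composite is the identity. The second is injective, again because $\omega_Z$ is torsion-free. Thus $\cO_{\Xb}=g_*\cO_Z$, so $\Xb$ is integral and normal. The surjectivity of $\gamma$ says that a local generator of $\omega$ is regular as a rational section of $\omega_Z$, that is, $K_Z-g^*K_{\Xb}\geq 0$. Since $g$ was arbitrary, $\Xb$ is canonical.

\medskip
\noindent\emph{Non-uniruledness.}
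Suppose that $B\times\bP^1\dashrightarrow\Xb$ is dominant, with $\dim B=d-1$. We may take $B$ normal and proper. The indeterminacy locus has dimension at most $d-2$, so the map is defined on $U\times\bP^1$ for some smooth dense open subset $U\subseteq B$. Let $Z$ be the normalization of the closure of its graph, with projection $g\colon Z\to\Xb$. Then $U\times\bP^1$ is a dense open subset of $Z$. For every $q$, the sheaf $\omega_Z\otimes g^*\omega^{-q}$ has degree $-2$ on each curve $\{b\}\times\bP^1$ with $b\in U(\Kb)$, because $\omega\equiv 0$. So it has no non-zero section, which contradicts \eqref{eq:section}.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item The argument on singularities works unchanged with $\Kb$ replaced by any algebraic extension of $K$, for instance the perfect closure.
\item We used regularity only to know that $X$ is normal and Cohen--Macaulay, that $D$ and $K_X$ are Cartier, and that Lemma \ref{lem:local} holds for $n=1$. The last condition says that zero is tightly closed in $H^d_x(\cO_X)$, which is true for $F$-rational singularities \cite{Smi97}. Theorem \ref{thmA} therefore holds for Gorenstein $F$-rational varieties. Unlike in \cite[Remark 3.9]{Bau26}, no resolution is needed.
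\item Baudin also gives a variant for klt varieties whose canonical cover has a resolution \cite[Corollary 3.10]{Bau26}. There, \cite[Lemma 3.8]{BKR25} is used to transfer the problem to the resolution. We do not reprove that variant.
\end{itemize}
\end{rem}

\end{document}
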